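# DIFFUSING VORTICES WITH CONSERVATION LAWS: EXACT DECAY AMPLITUDE AND FIRST CORRECTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the model of decaying two-dimensional turbulence in which vortices diffuse and merge at a distance set by their radii, conserving $\sum r^n$. Its decay law has so far rested on a heuristic mapping to a lattice. For every $n>2$ we prove, for the model itself, that the vortex density obeys $4\pi DtN=(1-\frac2n)\ln t+\frac2n\ln\ln t+\text{const}+o(1)$, and we compute the constant for a general merging distance. We show that the mean-field radius distribution is asymptotically exact, and find its $1/\ln t$ correction. With a self-consistent diffusion constant, this gives the law $N\propto(t/\ln t)^{-2n/(3n-4)}$ together with its amplitude.

PACS numbers: 47.27.-i, 82.20.-w, 05.40.+j.

Short title: Exact decay of diffusing vortices.

---

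A freely decaying two-dimensional flow spends much of its life as a gas of coherent vortices, which coarsens as vortices of like sign merge [1][2]. Sire [3] proposed to treat their motion as a diffusion, with the charge $q=r^n$ conserved in each merging. He replaced all radii by their mean and mapped the problem on coalescing random walks. This led to $N\propto(t/\ln t)^{-2n/(3n-4)}$ for $n>2$, and to a mean-field radius distribution. He conjectured that the form of the merging distance is irrelevant. He also attributed a small discrepancy in the distribution to that distance and to correlations.

For walks on the square lattice, Bramson and Griffeath proved that $N\sim\ln t/(4\pi Dt)$ [4]. The sharpest error bound we know, a relative error $O(\ln^{-1/2}t)$, is due to Lukins, Tribe and Zaboronski [5]. These proofs use duality or negative correlations, and neither is available once the merging distance depends on the past. Hammond and Rezakhanlou [6] allow a size-dependent range, but in a kinetic limit with a bounded number of collisions per particle, where the size drops out. Corrections for point particles have been studied by non-rigorous renormalization group methods [7][8]. Here we treat growing radii directly, with a relative error $o(1/\ln t)$.

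The model is as follows. The two signs do not interact, so we keep one. Vortices start from a Poisson process of density $N_0$ in a periodic box of side $L$, with independent, identically distributed radii in a compact subset of $(0,\infty)$. They perform independent Brownian motions with generator $D\Delta$. When two are within a distance $d(r,r')$, the larger absorbs the smaller: it keeps its position and its path, and the charges add. Ties and multiple overlaps are resolved at once, pair by pair, in random order. We assume that $d$ is symmetric, continuous, homogeneous of degree one and nondecreasing in each argument, with $d(1,0)>0$. This covers $d=r+r'$ and the criterion of [2].

Let $N(t)$ be the expected number of vortices per unit area, and $\varrho$ the conserved charge density. The mean charge is $m=\bar r^{\,n}=\varrho/N$. Brackets denote averages over the expected population. Put $\chi=1-2/n$, let $\gamma$ be Euler's constant, and define

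$$G(z)=\int_0^\infty\!\!\int_0^\infty\phi_z(x)\phi_z(y)\ln d(x^{1/n},y^{1/n})\,dx\,dy,\qquad \phi_z(x)=\frac{1+z}{z}(1-e^{-zx})e^{-x},$$

$$\Delta(z)=\frac{\ln(1+z)}{z}+\frac1{2(1+z)}-\frac2z\int_0^z[G(y)-G_\infty]\,dy,\qquad G_\infty=\lim_{z\to\infty}G(z).$$

**Theorem.** *Let $n>2$. As $t\to\infty$, uniformly in $L\ge t$,*

$$4\pi DtN=\ln\frac{8Dt}{\bar r^{\,2}}-2G_\infty-\gamma-\frac52+\frac2n+o(1),\qquad \bar r^{\,n}\sim\frac{4\pi\varrho Dt}{\chi\ln t},\tag1$$

*and for each $z>0$,*

$$\langle e^{-zq/m}\rangle=\frac1{1+z}-\frac{z^2}{(1+z)^2}\,\frac{\Delta(z)+o(1)}{\chi\ln t}.\tag2$$

The proof has eight steps. The first four give a law of large numbers, and the last four compute the correction to it. The pairing in (i) adapts an idea of [4], and the backward step in (iii) follows van den Berg and Kesten [9]. The centred correlations in (vi) are the $v$-functions of [10]. We write $p_s$ for the heat kernel and $P_s$ for its semigroup. The Brownian motion of a vortex, continued after its absorption, is its *free path* $\beta_i$.

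***(i) Two a priori bounds.*** Take $D=1$, $t$ large and $L\ge t^{2/3}$. Follow the vortex that contains a given initial one. Its centre is a Brownian motion, except for a jump at each absorption. The charge at least doubles at each jump, so the jumps add up to at most $Cr$, where $r$ is the current radius.

With probability $1-O(t^{-M})$ for every $M$, two facts hold for all $x$. The Brownian part of a trajectory started at $x$ stays within $\sqrt t\ln(t+|x|)$ of $x$ up to time $t$. Every disc about $x$ of radius $R\ge\sqrt t\ln(t+|x|)$ initially holds a charge at most $CR^2$. The constituents of a vortex at $X$ then started within $C[r+\sqrt t\ln(t+|X|)]$ of $X$, so $r^n\le C[r^2+t\ln^2(t+|X|)]$. Since $n>2$, all vortices up to time $t$ satisfy

$$r^n\le Ct\ln^2(t+|X|).\tag3$$

Next we show that the $k$-point correlation functions obey

$$\rho_k(t)\le C_k(\ln t/t)^k.\tag4$$

Let $y(t)\le N_0$ be the least constant such that $E\prod_i(1+f(X_i(t)))\le\exp(y\int f)$ whenever $0\le f\le1$ and $|\nabla f|\le f/\sqrt t$. Cut the box into squares of side between $h$ and $2h$, where $1\le h\le\sqrt t$. Pair the vortices within each square, leaving at most one over.

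Merging distances are bounded below. So with probability at least $c/\ln t$, the free paths of a pair reach that bound within a time $h^2$ and end within $Ch$ of their square. At most one of the two then survives. Put $g=P_{h^2}f$, which is comparable to $f$ over distances $Ch$, and write $g_i=g(X_i(t))$. The factor of the pair at time $t+h^2$ is bounded by a function of its two free paths, whose mean is at most

$$(1+g_i)(1+g_j)-2\kappa(g_i+g_j)\le(1+(1-\kappa)g_i)(1+(1-\kappa)g_j),$$

with $\kappa=c'/\ln t$. An unpaired vortex gives $1+g_i\le(1+(1-\kappa)g_i)e^{\kappa g_i}$. These bounds are conditionally independent, so

$$y(t+h^2)\le(1-\kappa)y(t)+C\kappa/h^2.$$

With $h^2=\kappa t/4$, the quantity $ty/\ln t$ stays bounded along the iteration. Taking $f=e^{-|x|/\sqrt t}$ gives $\|\sum_if(X_i)\|_k\le C_k\ln t$. At a time between $2t$ and $3t$ the vortices are a subset of the free paths from time $t$, whose transition density is at most $Cf/t$. This gives Eq. (4).

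***(ii) Notation and a counting estimate.*** Let $T$ be the final time, and put $\ell=\ln T$ and $\epsilon=4\pi/(\chi\ell)$. From now on times are measured in units of $T$, and lengths, radii included, in units of $\sqrt{DT}$. We use the following terms.

- A number is *admissible* if it lies in $[\ell^{-K},\ell^K]$. Our estimates hold uniformly for each fixed $K$.
- *Negligible* means $O(\ell^{-M})$ for every $M$.
- $X\prec y$, or $X=O_\prec(y)$, means $\|X\|_p\le C_{p,\eta}\ell^\eta y$ for all $p$ and all $\eta>0$. Then $|X|\le\ell^\eta y$ off an event of negligible probability.
- A *Gaussian of width $\sigma$* is a translate of $p_\sigma$.

All sums below are localized by Gaussians of admissible width and have moments bounded by powers of $\ell$. We may therefore discard events of negligible probability, and compute in the plane. Put $a_\pm=T^{-\chi/2}e^{\pm(\ln\ell)^2}$. By Eq. (3), merging distances and total jumps may be assumed smaller than $a_+/3$. Two paths *meet* if they come within $a_+$.

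Given an admissible $t_1$, mark each initial vortex independently with probability $1-e^{-\lambda q}$, where $\lambda=1/(\epsilon\varrho t_1)$. A vortex is marked if one of its constituents is. Marks do not affect the motion, so at all times a vortex of charge $q$ is marked with probability $1-e^{-\lambda q}$. Marked vortices with $d(r,0)<a_-$ have density at most $C\lambda a_-^nN$, which is negligible. We thus take all merging distances that involve a marked vortex to lie in $[a_-,a_+]$. Define

$$u_t=\epsilon\sum_{i\ \rm marked}\delta_{X_i(t)},\qquad S=t+t_1.$$

Let $W$ be the set of initial separations for which two Brownian paths come within $a\in[a_-,a_+]$ during a given time interval of admissible length $s$. This is a Wiener sausage, and

$$E|W|=2\epsilon s\,[1+O_\prec(\epsilon)],\qquad\big\||W|\big\|_p\le C_p\,\epsilon s.\tag5$$

The first relation is Spitzer's formula [11], $E|W|=8\pi s/\ln(s/a^2)+O(s/\ln^2(s/a^2))$. The second follows from it, because the strong Markov property gives $E|W|^p\le p!\,(E|W'|)^p$, where $W'$ has radius $2a$.

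Consider now paths whose correlation functions at some time are at most $C_k\epsilon^{-k}$, and which then diffuse independently for a time $O(1)$. A *pattern* is a connected graph whose edges $e$ prescribe meetings in intervals of lengths $s_e$. For a Gaussian $f$ of width $\sigma\ge\epsilon$, let $Y$ be the sum of $\epsilon f(\beta_i)$ over the tuples of distinct paths that realize the pattern. Here $i$ is a distinguished vertex, observed at a fixed time. Let $\bar Y$ be the mean of $Y$ for Poisson paths of density $1/\epsilon$. Then

$$\bar Y\le C\prod_{e\,\in\,\text{spanning tree}}s_e,\qquad Y\prec\bar Y+(\epsilon/\sigma)^{1/2}.\tag6$$

Indeed, the initial separations along a spanning tree are independent coordinates, and each must lie in a sausage. Hölder's inequality and Eq. (5) give the first bound. For the second, expand $Y^p$, compare with the Poisson case, and group the $p$ tuples into clusters connected through common paths. A cluster of one tuple gives $\bar Y$. A cluster of $j\ge2$ tuples gives at most $C(\epsilon/\sigma)^{j-1}\le C(\epsilon/\sigma)^{j/2}$, on bounding all factors $f$ but one by $C/\sigma$ and using a spanning tree again.

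We also need fluctuations. Condition on the starting configuration $\mathcal F$, and let $Y_i$ be the count with path $i$ deleted. The inequalities of Burkholder and Stein [12] give, for $p\ge2$,

$$\|Y-E[Y|\mathcal F]\|_p\le C_p\Big\|\Big(\sum_i(Y-Y_i)^2\Big)^{1/2}\Big\|_p .$$

The sum of squares is at most $C\epsilon/\sigma$ times a finite sum of pattern counts. Hence

$$Y-E[Y|\mathcal F]\prec(\epsilon/\sigma)^{1/2}.\tag7$$

This remains true if the paths are restricted, or the meeting distances reduced, in a way determined by $\mathcal F$.

***(iii) The law of large numbers.*** We claim that, with $\theta=1/30$ and for admissible $t,t_1$,

$$S\,P_\sigma u_t-1\prec\epsilon^\theta\qquad\text{if }\sigma\ge\epsilon^{1/5}S.\tag8$$

Consider early times first, in units where $t_1=1$. When two marked vortices merge, retire one of their marks. Give each mark the Brownian increments of its carrier until it retires, and fresh increments afterwards. Distinct active marks have distinct carriers, so by Lévy's characterization these paths are independent Brownian motions. They form a Poisson process of density $1/\epsilon$, up to a negligible correction. An active mark stays within $a_+/3$ of its carrier, so a mark retires only if its path meets another. Eq. (6) then gives

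$$P_\sigma u_t-1\prec t+(\epsilon/\sigma)^{1/2}\qquad(t\le1,\ \sigma\ge\epsilon).\tag9$$

This proves Eq. (8) for $t\le2\epsilon^\theta t_1$.

For later times we advance by small steps. In units where $t=1$, put

$$s=\epsilon^{1/3},\quad\sigma=\epsilon^{1/5},\quad\tau=\epsilon^{1/15},\qquad\text{so that}\quad\sqrt{s/\sigma}=\sqrt{\sigma/\tau}=\tau,\quad\sqrt{\epsilon/\sigma}=s\tau.$$

With $\psi=P_\sigma u_1$, we show that

$$P_\sigma u_{1+s}=P_s\Big(\frac\psi{1+s\psi}\Big)+O_\prec(s\tau).\tag{10}$$

Work at the origin, with $f=p_\sigma$. Eq. (4) allows the use of Eqs. (6) and (7). Without mergings, the left side would be $P_s\psi+O_\prec(s\tau)$. The mergings during $[1,1+s]$ have total weight $O_\prec(s)$. Moving the point at which $f$ is evaluated by $O_\prec(\sqrt s)$ in each of them costs $O_\prec(s\sqrt{s/\sigma})$. So the transfer of a mark to an unmarked vortex can be ignored, and each merging of two marked vortices $i,j$ subtracts $\epsilon f(\beta_i(1))$.

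Compare this loss with $Y=\frac\epsilon2\sum f(\beta_i(1))$. The sum is over ordered pairs, marked at time $1-\tau$, whose free paths come within their merging distance of that time during $[1,1+s]$. A pair that meets during $[1,1+s]$ is counted correctly except in two cases.

- One of its paths meets a third during $[1-\tau,1+s]$. This pattern has $\bar Y\le Cs\tau$.
- The pair also meets during $[1-\tau,1]$. Apply Eq. (5) to the two intervals and to their union. The mean area of the intersection of the two sausages is then $O_\prec(\epsilon^2\tau)$, so $\bar Y\prec\epsilon\tau$.

The loss is therefore $Y+O_\prec(s\tau)$.

Let $\Psi=P_\tau u_{1-\tau}$, so that $\Psi\prec1$ and $\nabla\Psi\prec\tau^{-1/2}$. Given the state at time $1-\tau$, the pair density of the marked free paths at time 1 is $\epsilon^{-2}[\Psi(x)\Psi(y)+O_\prec(\epsilon/\tau)]$. Bounding the merging distances by $a_\pm$, we get from Eqs. (5) and (7)

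$$Y=s\Psi(0)^2+O_\prec(s\tau).$$

Paths that meet another during $[1-\tau,1]$ have weight $O_\prec(\tau)$, so $\psi=P_\sigma\Psi+O_\prec(\tau)$. Hence $P_s(\psi^2)(0)=\Psi(0)^2+O_\prec(\tau)$, and Eq. (10) follows.

The map $\psi\mapsto\psi/(1+s\psi)$ sends $1/S$ to $1/(S+s)$. For $\psi\ge0$ it multiplies the deviation from that value by at most $S/(S+s)$. By translation invariance, smoothing contracts every $L^p$ norm. So $\|S\,P_{\epsilon^{1/5}t}u_t-1\|_p$ increases in one step by $O_\prec(\tau sS/t^2)$, where now $s=\epsilon^{1/3}t$. Start from Eq. (9) at a time $t_0\in[\epsilon^\theta t_1,2\epsilon^\theta t_1]$. The increments add up to $O_\prec(\tau[\ln(t/t_0)+t_1/t_0])=O_\prec(\epsilon^\theta)$, which proves Eq. (8).

***(iv) Unmarked vortices die out.*** Let $t\ge100t_1$, in units where $t=1$, and let $i$ be an unmarked vortex near the origin. Condition on the state at time 1. Eqs. (6) and (8) hold simultaneously over a region of admissible size, as one sees by using a fine grid and the gradient bound.

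Let $Z$ be the number of vortices $j$, marked at time 1, whose free paths come within $a_-$ of $\beta_i$ during $[1+\tau/10,1+\tau]$. Off a negligible event, Eqs. (5) and (8) give $EZ\ge1.7\tau$. The spanning tree bound gives $EZ(Z-1)\prec\tau^2$.

Let $Z'$ count those $j$ that are absorbed, before this encounter, by a vortex other than $i$. Absorptions after time $1+\tau/20$ contribute $O_\prec(\tau^2)$ to $EZ'$, again by the tree bound. The paths absorbed before that time have density $O_\prec(\tau/\epsilon)$ at time $1+\tau/10$, by Eq. (6). They too contribute $O_\prec(\tau^2)$.

If $Z\ge1$ and $Z'=0$, then $i$ is absorbed or marked by time $1+\tau$. This has probability at least $EZ-EZ(Z-1)-EZ'\ge\frac32\tau$. The density $U$ of unmarked vortices thus obeys $U(t+\tau t)\le(1-\frac32\tau)U(t)$, up to a negligible term. Iterating from the bound of Eq. (4), we find at the final time

$$\epsilon\,U(1)=O(\ell^{-2})\qquad\text{if }t_1=\ell^{-4}.\tag{11}$$

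***(v) The merging rate.*** We now need the rate to much higher accuracy. Let $\mu$ be a large power of $\ell$, and put

$$V(x)=\int_0^\infty\!\mu e^{-\mu\sigma}p_{2\sigma}(x)\,d\sigma=\frac\mu{4\pi}K_0\big(|x|\sqrt{\mu/2}\big),\qquad c_{ij}=\frac{\chi\ell}{2K_0(d_{ij}\sqrt{\mu/2})}.$$

Here $d_{ij}$ is the current merging distance of $i$ and $j$. The expansion of the Bessel function gives

$$c_{ij}-1=\frac{\chi\ell+\ln(\mu d_{ij}^2/8)+2\gamma}{\chi\ell}+O_\prec(\epsilon^2)\prec\epsilon.\tag{12}$$

Let $H_{ij}(t)=\sum F(t,X_i,X_{i_1},\dots,X_{i_k})$, summed over distinct marked vortices other than $i,j$. The function $F$ and its first derivatives are bounded by a power of $\ell$, and are negligible outside a region $B$ made of finitely many discs of admissible size. Let $I$ be an interval with admissible ends. For any $M$, and $\mu$ large enough, we claim that

$$E\sum_{\text{mergings in }I}H_{ij}=\int_IE\,\epsilon\sum_{i\ne j}c_{ij}V(X_i-X_j)H_{ij}\,dt+O(\ell^{-M}),\tag{13}$$

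where $i$ and $j$ are marked on both sides.

Let $\vartheta_{ij}(t)$ be the first time after $t$ at which the two free paths are within $d_{ij}(t)$. The classical hitting formula for a disc reads

$$E[e^{-\mu(\vartheta_{ij}-t)}|\mathcal F_t]=\frac{K_0(|X_i-X_j|\sqrt{\mu/2})}{K_0(d_{ij}\sqrt{\mu/2})}.\tag{14}$$

So the integral in Eq. (13) is the mean of $\Sigma=\frac12\int_I\sum_{i\ne j}\mu e^{-\mu(\vartheta_{ij}-t)}H_{ij}\,dt$. Put $\delta=\ell^2/\mu$. The terms with $\vartheta_{ij}>t+\delta$ are negligible. So is the probability that a path near $B$ moves farther than $\ell\sqrt\delta$ in a time $2\delta$.

Call two free paths *close* if they are within $3\ell\sqrt\delta$. Call the history *good* if no time of the grid $\delta\mathbb Z$ has two different close pairs near $B$, and no grid time within $2\delta$ of the ends of $I$ has any. By Eq. (4), a history is bad with probability at most $\ell^C\delta$, with $C$ independent of $\mu$.

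In a good history, a pair with $\vartheta_{ij}\le t+\delta$ is undisturbed and really merges at $\vartheta_{ij}$. Conversely, every merging arises in this way from all $t$ in the preceding interval of length $\delta$, and receives the total weight $1-e^{-\ell^2}$. No other merging occurs near $B$ meanwhile, so $F$ changes by at most $\ell^C\sqrt\delta$.

In any history, each pair has total weight at most 1. This is because $d$ is monotone, so that one of the two has been absorbed by time $\vartheta_{ij}(t)$. Both sums are therefore bounded by $\ell^C$ times a power of the number of paths that come near $B$. By the Cauchy–Schwarz inequality the total error is $O(\ell^C\sqrt\delta)$, which proves Eq. (13).

***(vi) Correlations.*** Let $\mathbf f=(f_1,\dots,f_k)$ be Gaussians of admissible widths. Define $Q(\mathbf f)$ by expanding $\prod_a[u_t(f_a)-1/S]$ and deleting every term in which a vortex occurs twice. Let $Q^{ij}$ be the same quantity with the vortices $i,j$ removed. We write $w_k\prec y$ if $S^kEQ\prec y$ for all admissible times and Gaussians, and set $w_0=1$. Each positive sum over $j$ vortices in this expansion has mean $O(S^{-j})$. This follows from Eq. (4) if $t\ge t_1$, and from the Poisson paths of (iii) otherwise. Hence $w_k\prec1$.

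Call $\mathbf f$ *wide* if all its widths exceed $\epsilon^{1/5}S$. By inclusion–exclusion, $Q$ is a signed sum over partitions of the $k$ indices. For wide $\mathbf f$, a singleton gives a factor $O_\prec(\epsilon^\theta/S)$ by Eq. (8). A block of size $j\ge2$ gives $O_\prec(\epsilon^{4(j-1)/5}/S^j)$. Removing two vortices changes $u_t(f_a)$ by $O(\epsilon^{4/5}/S)$. Therefore

$$S^kQ\prec\epsilon^{k\theta},\qquad S^k\max_{i,j}|Q^{ij}|\prec\epsilon^{k\theta}\qquad(\mathbf f\text{ wide}).\tag{15}$$

For a Gaussian $g$, define $J$ and $J'$ by

$$J(g;\mathbf f)=E\,\epsilon^2\sum_{i\ne j}c_{ij}V(X_i-X_j)g(X_i)Q^{ij}(\mathbf f)=S^{-2}EQ(\mathbf f)+2S^{-1}EQ(g,\mathbf f)+J'(g;\mathbf f).$$

The function $g(x)V(x-y)$ is a probability mixture of products of two Gaussians. Their widths are admissible, apart from a fraction $\ell^{-M}$ which is harmless by Eq. (4). Also $V*g=g+O(\ell^{-M})$ in $L^1$ for large $\mu$. Now centre the first two variables. Up to $O(\ell^{-M})$, $J'$ is then an average of $EQ$ of order $k+2$, plus the term with $c_{ij}-1$ in place of $c_{ij}$. By Eqs. (12) and (15),

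$$S^{k+2}J'\prec w_{k+2}+\begin{cases}\epsilon&\text{always,}\\ \epsilon^{1+\theta}&\text{if }k\ge1\text{ and }\mathbf f\text{ is wide.}\end{cases}\tag{16}$$

Fix $t$, and at times $s<t$ replace each $f_a$ by $P_{t-s}f_a$. A hat will denote an omitted function. Between mergings, $Q$ is a martingale plus the drift $S^{-2}\sum_aQ(\mathbf f_{\hat a})$, which comes from the centring. The transfer of a mark is a negligible displacement. The absorption of a marked $i$ by a marked $j$ changes $Q$ by

$$-\epsilon\sum_af_a(X_i)Q^{ij}(\mathbf f_{\hat a})-\epsilon^2\sum_{a\ne b}f_a(X_i)f_b(X_j)Q^{ij}(\mathbf f_{\hat a\hat b}).$$

Applying Eq. (13), we obtain, up to $O(\ell^{-M})$,

$$\big[S^{2k}EQ\big]_{t'}^{t}=-\int_{t'}^tS^{2k}\Big\{\sum_aJ'(f_a;\mathbf f_{\hat a})+\epsilon\sum_{a\ne b}J(f_af_b;\mathbf f_{\hat a\hat b})\Big\}\,ds.\tag{17}$$

The product $f_af_b$ is a multiple of a Gaussian, and the time integral of its mass is $O(\ln\ell)$. The functions are wide except during the last $\epsilon^{1/5}S$ of the interval. Thus, for $k\ge2$,

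$$S^kEQ\prec\big|S^kEQ\big|_{t'}+\frac{t-t'}S\,w_{k+1}+\epsilon^{1+\theta}+\epsilon\,(w_{k-2}+w_{k-1}+w_k).\tag{18}$$

We use two choices of $t'$. The *long* choice is a negative power of $\ell$, so small that the first term is $O(\ell^{-M})$. This is possible because the marked vortices are Poisson until two marks meet, which has probability at most $\ell^Ct'$ in the relevant region. The *short* choice is $t'=t-\epsilon^{1/5}S$, or the long one if that is later. The first term is then $O_\prec(\epsilon^{k\theta})$ by Eq. (15).

Eq. (8) and translation invariance give $w_1\prec\epsilon^\theta$, and the short choice gives $w_k\prec\epsilon^\theta$ for all $k\ge2$. So for $k\ge3$ the last term of Eq. (18) is $O_\prec(\epsilon^{1+\theta})$. For $k\ge31$ the short choice gives $w_k\prec\epsilon^{1/5}w_{k+1}+\epsilon^{1+\theta}$, and five iterations yield $w_k\prec\epsilon^{1+\theta}$. The long choice gives $w_k\prec w_{k+1}+\epsilon^{1+\theta}$ for all $k\ge3$. Descending from $k=31$, we reach

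$$w_3\prec\epsilon^{1+\theta}.$$

Each use of Eq. (18) enlarges $K$, but there are only finitely many uses.

The hierarchy is now closed. Take $k=2$ and $f_1=f_2=p_\sigma$ in Eq. (17), with the long choice. The terms $J'$ contribute $O_\prec(\epsilon^{1+\theta}S^2)$. In the other terms $J(g)=S^{-2}[1+O_\prec(\epsilon^\theta)]$ for a Gaussian $g$, and $f_1f_2$ has mass $1/[8\pi(t-s+\sigma)]$. Therefore

$$S^4EQ(p_\sigma,p_\sigma)=-\frac1{\chi\ell}\int_0^t\frac{(s+t_1)^2\,ds}{t-s+\sigma}+O_\prec(\epsilon^{1+\theta}S^2).$$

Average over $\sigma$ with the weight $\mu e^{-\mu\sigma}$, and put $\zeta=t_1/S$. The part of $J'(g)$ that comes from pair correlations is then

$$-\frac1{\chi\ell S^2}\Big[\ln(\mu t)+\gamma-\frac32+\zeta+\frac{\zeta^2}2+o(1)\Big].\tag{19}$$

***(vii) The charges of a merging pair.*** The rest of $J'(g)$ comes from Eq. (12) and requires the mean of $\ln d_{ij}$. In units where $t=1$, put $x_i=q_i/(\epsilon\varrho)$. Define a measure $\nu$ by

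$$\nu(\varphi)=E\,\epsilon^2\sum_{i\ne j}g(X_i)V(X_i-X_j)\,\varphi(x_i,x_j),$$

the sum being over all vortices, marked or not.

Replace the vortices by the free paths from time $1-s$, with their charges at that time, where $s=\epsilon^{1/10}$. Only pairs in which a path has met another are affected. Meetings with a third path have weight $O(s)$, by the tree bound. By time reversal and Eq. (14), meetings within the pair have weight at most

$$C\epsilon\int V(x)K_0(|x|/\sqrt{2s})\,dx\prec\epsilon.$$

Now apply Eq. (8) at time $1-s$ to two independent markings, with $t_1=1/z$ and $t_1=1/z'$. For admissible $z,z'\ge\epsilon^\theta$ this gives

$$\nu\big((1-e^{-zx})(1-e^{-z'y})\big)=\frac z{1+z}\,\frac{z'}{1+z'}+O_\prec(\epsilon^\theta).\tag{20}$$

Marked pairs, normalized by $S^2$, have the measure $\nu_z=(1+1/z)^2(1-e^{-zx})(1-e^{-zy})\,\nu$, with $z=t/t_1$. Suppose that $z\ge\epsilon^{\theta/4}$. By Eq. (20), the Laplace transform of $\nu_z$ is within $O_\prec(\epsilon^{\theta/2})$ of that of $\phi_z\otimes\phi_z$, for arguments in $\{0\}\cup[\epsilon^\theta,\epsilon^{-\theta}]$. Since $\phi_z(x)\le(1+x)e^{-x}$, it follows that

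$$\nu_z(|\ln x|>A)\le Ce^{-A}+O_\prec(\epsilon^{\theta/2}).$$

The function $|\ln d(x^{1/n},y^{1/n})|$ is at most $C(1+|\ln x|+|\ln y|)$. It is also at most $C(\ln\ell)^2$, because $d_{ij}\in[a_-,a_+]$. It is thus uniformly integrable. By the continuity theorem, applied along subsequences on which $z$ converges in $[0,\infty]$, its integral is $G(z)+o(1)$ uniformly in $z$. Returning to units of $T$, the rest of $J'(g)$ is

$$\frac1{\chi\ell S^2}\Big[\chi\ell+\ln\frac\mu8+2\gamma+\frac2n\ln(\epsilon\varrho t)+2G(t/t_1)+o(1)\Big].\tag{21}$$

***(viii) End of the proof.*** Add Eqs. (19) and (21). The auxiliary parameter $\mu$ cancels, as it must, and leaves

$$\chi\ell S^2J'=\chi\ell-\Lambda-\chi\ln t-\zeta-\tfrac12\zeta^2+2[G(t/t_1)-G_\infty]+o(1),$$

$$\Lambda=\ln8-\tfrac2n\ln(\epsilon\varrho)-\gamma-\tfrac32-2G_\infty=\chi\ell+O(\ln\ell).$$

Let $t_1$ be bounded, and insert this in Eq. (17) with $k=1$, the long choice, and final time 1. The times $t<\epsilon^{\theta/4}t_1$ contribute $o(\epsilon)$ by Eq. (16). The density $N'$ of marked vortices therefore satisfies

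$$\epsilon N'=\frac1{1+t_1}+\frac{\Lambda-\chi-\chi\ell+\Delta(1/t_1)+o(1)}{\chi\ell\,(1+t_1)^2}.\tag{22}$$

Take first $t_1=\ell^{-4}$. Since $\Delta(z)\to0$ as $z\to\infty$, Eqs. (11) and (22) give $4\pi N=\Lambda-\chi+o(1)$. As $m\sim\epsilon\varrho$, this is Eq. (1). Take next $t_1=1/(z\epsilon N)$, so that $\lambda=z/m$ and $N'/N=1-\langle e^{-zq/m}\rangle$. Eq. (22) becomes

$$\frac N{N'}=1+\frac1z-\frac{\Delta(z)+o(1)}{\chi\ell},$$

which is Eq. (2). ∎

We now return to the self-consistent model of [3]. All vortices there share a diffusion constant $D\propto1/\omega$, and the vorticity $\omega$ is fixed by conservation of the energy $N\omega^2\bar r^{\,4}$. This means $D=D_0N^{-b}$ with $b=(4-n)/(2n)$. The theorem applies with $Dt$ replaced by the clock $\mathcal T=\int_0^tD\,dt'$, and $L\ge t^2$ is large enough. Since $N\sim\chi\ln\mathcal T/(4\pi\mathcal T)$, we have

$$t=\int_0^{\mathcal T}\frac{N^b}{D_0}\,d\mathcal T'\sim\frac{\mathcal TN^b}{(1-b)D_0},\qquad\ln\mathcal T\sim\frac{\ln t}{1-b}.$$

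Eliminating $\mathcal T$ gives

$$N\sim\left[\frac{n(n-2)}{\pi(3n-4)^2}\,\frac{\ln t}{D_0t}\right]^{\frac{2n}{3n-4}}.\tag{23}$$

This proves the decay law of [3], and its amplitude is indeed independent of $d$.

For a constant peak vorticity ($n=4$), $D$ is constant. Take $d=r+r'$, as in the simulations of [3]. The ratio of two independent exponential variables exceeds $v^4$ with probability $1/(1+v^4)$, so

$$G_\infty=-\frac\gamma4+\int_0^\infty\frac{dv}{(1+v)(1+v^4)}=-\frac\gamma4+\frac\pi{2\sqrt2}-\frac\pi8 .$$

Eq. (1) then reads

$$4\pi DtN=\frac12\ln\frac{8Dt\ln t}{\pi\varrho}-2-\frac\gamma2-\frac\pi{\sqrt2}+\frac\pi4+o(1).\tag{24}$$

The leading amplitude is half of that for particles of fixed size, and the additive constant is about $-3.72$. The number $5/2$ in Eq. (1) is the counterpart of a term in Lee's one-loop amplitude for point particles [7].

Finally, Eq. (2) shows that $q/m$ is asymptotically exponential. The law of $x=r/\langle r\rangle$ therefore tends to

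$$P(x)=n\alpha x^{n-1}e^{-\alpha x^n},\qquad\alpha=\Gamma(1+1/n)^n,$$

which for $n=4$ has the mean-field form proposed in [3]. The two sources of deviation suspected there both enter at order $1/\ln t$. Correlations give the first two terms of $\Delta$, whose logarithm is consistent with the small-mass anomaly of [8]. The dependence of the merging distance on the radii gives the third.

In conclusion, for every $n>2$ we have determined the density of diffusing vortices up to a relative error $o(1/\ln t)$, and their charge distribution to the same order. The merging criterion affects neither the exponent, nor the leading amplitude, nor the $\ln\ln t$ term. It enters only through the function $G$. The proof uses the rule that the merged vortex sits at the centre of the larger one, and it does not cover the Batchelor case $n=2$. It concerns the diffusive model only: for the Kirchhoff dynamics, Sire and Chavanis have argued that three-body encounters control the late decay [13].

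## REFERENCES

[1] G.F. Carnevale, J.C. McWilliams, Y. Pomeau, J.B. Weiss, W.R. Young, Phys. Rev. Lett. **66**, 2735 (1991).

[2] J.B. Weiss, J.C. McWilliams, Phys. Fluids A **5**, 608 (1993).

[3] C. Sire, *Decaying turbulence and the dynamics of diffusing vortices with conservation laws*, arXiv:cond-mat/9503161 (1995).

[4] M. Bramson, D. Griffeath, Z. Wahrsch. Verw. Gebiete **53**, 183 (1980), building on S. Sawyer, J. Appl. Probab. **16**, 482 (1979).

[5] J. Lukins, R. Tribe, O. Zaboronski, *Multi-point correlations for two dimensional coalescing random walks*, arXiv:1707.06250 (2017).

[6] A. Hammond, F. Rezakhanlou, *The kinetic limit of a system of coagulating planar Brownian particles*, arXiv:math/0507522 (2005).

[7] B.P. Lee, J. Phys. A **27**, 2633 (1994).

[8] S. Krishnamurthy, R. Rajesh, O. Zaboronski, Phys. Rev. E **66**, 066118 (2002).

[9] J. van den Berg, H. Kesten, Ann. Probab. **28**, 303 (2000).

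[10] A. De Masi, E. Presutti, *Mathematical Methods for Hydrodynamic Limits*, Lecture Notes in Mathematics 1501 (Springer, 1991).

[11] F. Spitzer, Z. Wahrsch. Verw. Gebiete **3**, 110 (1964).

[12] D.L. Burkholder, Ann. Probab. **1**, 19 (1973); E.M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory* (Princeton University Press, 1970).

[13] C. Sire, P.-H. Chavanis, Phys. Rev. E **61**, 6644 (2000).
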